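\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\V{\mathcal V}
\def\e{\varepsilon}
\def\MW{\mathrm{MW}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Von Mises statistics of a transformation]{Von Mises statistics of a measure preserving transformation: all degrees, and the exact class of kernels in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ergodic transformation $T$ we study the limit distributions of the sums
$\sum_{0\le i_1,\dots,i_d<n}f(T^{i_1}x,\dots,T^{i_d}x)$.
Denker and Gordin found them for non-degenerate kernels and for canonical kernels of degree $2$, assuming that a multiparameter series converges in a projective tensor norm. We prove a limit theorem for every degree and every order of degeneracy under a weaker condition of Maxwell--Woodroofe type. In the non-degenerate case this condition involves the dynamics in one variable only, and no tensor norm. In degree $2$ we determine exactly which class of kernels can replace the trace class in their theorem. It consists of the kernels which, after division by a square integrable weight in each variable, have sequential Rademacher complexity $O(\sqrt n)$.
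\end{abstract}
\maketitle

\section{Introduction}
\subsection{Objectives and contents}
The aim of this paper is to find how much must be required of a kernel for the martingale method to give the limit law of its von Mises statistic.

Let $T$ be an ergodic measure preserving transformation of a standard probability space $(X,\mathcal F,\mu)$. Put $Vu=u\circ T$ and let $V^*$ be the adjoint (transfer) operator. For a symmetric kernel $f$ on $X^d$, with Hoeffding components $R_0f,\dots,R_df$, we consider
\begin{equation}\label{sum}
\sum_{0\le i_1,\dots,i_d<n}f(T^{i_1}x,\dots,T^{i_d}x).
\end{equation}
Denker and Gordin \cite{DG} assume that $T$ is exact and that the series $g_m=\sum_{\mathbf k\in\mathbb Z_+^m}V^{*\mathbf k}R_mf$ converge in the projective tensor powers $L_{p,\pi}(\mu^m)$ of $L_p(\mu)$. Then
\begin{equation}\label{pot}
R_mf=(I-V^*)^{\otimes m}g_m,\qquad g_m\in L_{p,\pi}(\mu^m),
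\end{equation}
and we call $g_m$ a \emph{potential}. With $p=2m$ they prove a central limit theorem \cite[Theorem 2]{DG}. For canonical kernels of degree $2$ and $p=2$, that is, for trace class potentials, they prove convergence to a Gaussian quadratic form \cite[Theorem 4]{DG}. We strengthen these results in three statements.

All Banach spaces below, except duals, are real and separable, and $|\cdot|_p$ is the norm of a scalar or Bochner $L_p$ space. A kernel is \emph{regular} if almost everywhere
\[
f(x_1,\dots,x_d)=B(\Phi_1(x_1),\dots,\Phi_d(x_d)),\qquad \Phi_l\in L_1(\mu;E_l),
\]
for a bounded multilinear form $B$ on some Banach spaces $E_l$. We write $f=B(\Phi_1,\dots,\Phi_d)$. Regularity gives a meaning to \eqref{sum}. It holds for all elements of $L_{d,\pi}(\mu^d)$ and for all continuous kernels on compact metric spaces.

The Maxwell--Woodroofe norm of a vector valued function is
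\[
\|\Phi\|_{\MW}=\sum_{k\ge0}2^{-k/2}\Bigl|\sum_{0\le i<2^k}V^{*i}\Phi\Bigr|_2 .
\]
An operator $J$ has \emph{martingale type $2$} if $\E\|J\sum_iD_i\|^2\le C^2\sum_i\E\|D_i\|^2$ for all finite martingale difference sequences $(D_i)$ in its domain. For $1\le r\le d$ we call a regular kernel \emph{$r$-admissible} if it has a representation
\begin{equation}\label{adm}
f=B(\Phi_1,J_2\Phi_2,\dots,J_r\Phi_r,\Phi_{r+1},\dots,\Phi_d)
\end{equation}
in which the $J_l$ have martingale type $2$ and $\|\Phi_l-\E\Phi_l\|_{\MW}<\infty$ for $l\le r$. The space $E_1$ is arbitrary, so $\Phi_1$ need not satisfy the central limit theorem. The functions $\Phi_{r+1},\dots,\Phi_d$ are only required to be integrable.

\medskip
\noindent{\bf Statement A} (Theorem \ref{general}). {\it Let $R_mf=0$ for $m<r$, and let $R_mf$ be $r$-admissible for $m\ge r$. Then \eqref{sum}, divided by $n^{d-r/2}$, converges in distribution to a sum of multiple Wiener integrals of orders $r,r-2,\dots$.}
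\medskip

Condition \eqref{pot} with $p=\max(m,2)$ implies admissibility (Remark \ref{compare}). For $r=1$ it suffices to check a condition on $f$ itself. Given a positive $a\in L_1(\mu)$, put
\[
\|h\|_a^2=\int\esssup_{x_2,\dots,x_d}\Bigl|\frac{h(x_1,\dots,x_d)}{a(x_2)\cdots a(x_d)}\Bigr|^2\mu(dx_1),
\]
and let $V_1^*$ denote $V^*$ acting in the first variable.

\medskip
\noindent{\bf Statement B} (Theorem \ref{clt}). {\it The central limit theorem, with normalization $n^{d-1/2}$, holds for every regular symmetric kernel such that, for some $a$,}
\begin{equation}\label{onevar}
\sum_{k\ge0}2^{-k/2}\Bigl\|\sum_{0\le i<2^k}V_1^{*i}\Bigl(f-\int f\,\mu(dx_1)\Bigr)\Bigr\|_a<\infty .
\end{equation}

For $d=1$ this is the Maxwell--Woodroofe condition \cite{MW}, which cannot be weakened by inserting weights tending to zero \cite{PU}.

For canonical kernels of degree $2$ one might hope, as with independent observations, to replace the trace class by the Hilbert--Schmidt class. This fails even for continuous potentials. Our main result gives the exact class. Here $\e_1,\e_2,\dots$ are independent symmetric signs.

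\medskip
\noindent{\bf Statement C} (Theorem \ref{exact}). {\it Let $g$ be a regular symmetric canonical kernel of degree $2$ on a standard probability space $(Y,\nu)$. For a map $\xi:X\to Y$ with law $\nu$ put $f_\xi=(I-V^*)^{\otimes2}\bigl(g\circ(\xi\times\xi)\bigr)$. The sums \eqref{sum} for $f_\xi$, divided by $n$, converge in distribution for all $T$ and $\xi$ if and only if there are a positive $a\in L_2(\nu)$, a set $Y_0$ of full measure and a constant $C$ such that
\begin{equation}\label{rad}
\E\sup_{y\in Y_0}\Bigl|\sum_{i=1}^n\e_i\frac{g(x_i,y)}{a(x_i)a(y)}\Bigr|\le C\sqrt n
\end{equation}
for all $n$ and all $x_i=x_i(\e_1,\dots,\e_{i-1})\in Y_0$. Otherwise even tightness fails, for some function $\xi$ on a Bernoulli shift.}
\medskip

This class contains kernels which lie in no Schatten class $S_p$ with $p<2$. It omits some continuous kernels which lie in every $S_p$ with $p>1$.

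Section 2 describes regular kernels and Section 3 contains the basic inequalities. Statements A, B and C are proved in Sections 4, 5 and 6. Section 7 gives examples, including the sharp modulus of continuity for potentials.

\begin{remark}
For canonical kernels of degree $d\ge3$ we prove sufficiency only. Also, the moment convergence in \cite[Theorems 2 and 3]{DG} uses integrability which we do not assume, and we do not claim it under \eqref{onevar}.
\end{remark}

\subsection{Some history and earlier results}
Most limit theorems for dependent $U$- and $V$-statistics assume a mixing or coupling rate. See \cite{BV} for canonical kernels of any degree, \cite{Le} for Lipschitz kernels of degree $2$, and \cite{Gi} for recent results under absolute regularity. Hsing and Wu \cite{HW} used projective conditions for $U$-statistics of functions of independent variables. Leucht and Neumann \cite{LN} treated positive semidefinite martingale kernels under ergodicity alone. Their kernels are of trace class and are covered by \cite{DG}.

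Regular kernels are closely related to the virtually continuous functions of Vershik, Zatitskiy and Petrov \cite{VZP}, who observed that restriction to the diagonal does not require nuclearity.

Cuny \cite{Cu} proved the invariance principle under the Maxwell--Woodroofe condition in $2$-smooth Banach spaces. If all of $E_1,\dots,E_r$ are $2$-smooth, the convergence in Statement A follows from his theorem by continuous mapping. Statements B and C depend on allowing one space to be arbitrary.

The left side of \eqref{rad} is the sequential Rademacher complexity of Rakhlin, Sridharan and Tewari \cite{RST}. Its relation to martingale type is studied in \cite{RS}. Other borrowed techniques are credited where they are used.

\section{Preliminaries}
\subsection{Regular kernels}
Taking direct sums shows that regular kernels form a vector space. If $B(\Phi_1,\dots,\Phi_d)=0$ almost everywhere, then $B$ vanishes on the product of the supports of the laws of the $\Phi_l$. Hence two representations of one kernel agree on $X_0^d$ for some set $X_0$ of full measure. We always use such a version, and so \eqref{sum} is defined almost everywhere.

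Applying $V$, $V^*$ or a conditional expectation in the $l$-th variable amounts to applying it to $\Phi_l$. For symmetric $f$, the component $R_mf$ is obtained by replacing $\Phi_l$ with $\Phi_l-\E\Phi_l$ for $l\le m$ and with $\E\Phi_l$ for $l>m$. Thus if $f$ is $r$-admissible, so is $R_mf$ for $m\ge r$. A kernel is \emph{canonical} if its integral in each variable vanishes; then all $\Phi_l$ may be taken centered. A \emph{step kernel} is one which is constant on products of atoms of a finite measurable partition.

\begin{lemma}\label{regular}
A kernel is regular if and only if
\begin{equation}\label{cont}
f(x_1,\dots,x_d)=a(x_1)\cdots a(x_d)F(\theta x_1,\dots,\theta x_d),
\end{equation}
where $0<a\in L_1(\mu)$, $\theta$ is a measurable map into a compact metric space $K$, and $F\in C(K^d)$. One may take $a$ larger than a given integrable function, and $K$ equal to the support of the law of $\theta$.
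\end{lemma}

\begin{proof}
Let $f$ be regular. Write $(\Phi_1,\dots,\Phi_d)=\sum_ms_m$ with simple functions satisfying $\sum2^m|s_m|_1<\infty$, and take an integrable $a\ge1+\sum2^m\|s_m\|$. The values of $s_m/a$ lie in a finite dimensional ball of radius $2^{-m}$. So $\theta=(\Phi_1,\dots,\Phi_d)/a$ takes values in a compact set, and \eqref{cont} follows.

Conversely, assume \eqref{cont} with $d\ge2$, and put
\begin{equation}\label{section}
\Phi(x)=a(x)F(\theta x,\cdot)\in C(K^{d-1}).
\end{equation}
Take refining finite Borel partitions $\mathcal A_m$ of $K$ with mesh tending to $0$, and let $p_m$ collapse each atom to one of its points. For $\phi\in C(K^{d-1})$ put $\Delta_m\phi=\phi\circ p_m-\phi\circ p_{m-1}$, where $p_m$ acts in each coordinate and the second term is omitted for $m=1$. By dominated convergence we may thin out the partitions so that
\begin{equation}\label{thin}
\sum_m2^{m(d-1)}|\Delta_m\Phi|_1<\infty .
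\end{equation}
Let $\Phi_1=(2^{m(d-1)}\Delta_m\Phi)_m$, with values in the $\ell_1$-sum of the spaces $\ell_\infty(\mathcal A_m^{d-1})$. For $l\ge2$ let $\Phi_l=a\cdot(2^{-m}1_A\circ\theta)_{m\ge1,A\in\mathcal A_m}$, with values in $\ell_1$. The bounded form
\[
B(\phi,e_2,\dots,e_d)=\sum_m\ \sum_{A_2,\dots,A_d\in\mathcal A_m}\phi_m(A_2,\dots,A_d)\prod_{l=2}^de_l(m,A_l)
\]
then represents $f$.
\end{proof}

\begin{remark}\label{compare}
Let $m\ge2$ and $g\in L_{m,\pi}(\mu^m)$. Write $g=\sum_ic_i\,u_{i,1}\otimes\dots\otimes u_{i,m}$ with $|u_{i,l}|_m=1$, $c_i\ge0$ and $\sum c_i<\infty$. Then $g=B(\Psi_1,\dots,\Psi_m)$, where $\Psi_l=(c_i^{1/m}u_{i,l})_i\in L_m(\mu;\ell_m)$ and $B(e_1,\dots,e_m)=\sum_i\prod_le_l(i)$. In particular our meaning of \eqref{sum} agrees with that of \cite{DG}. The identity of $\ell_m$ has martingale type $2$ \cite{Pi}, and
\begin{equation}\label{cob}
\|(I-V^*)\Psi\|_{\MW}\le7|\Psi|_2 .
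\end{equation}
Hence $(I-V^*)^{\otimes m}g$ is $r$-admissible for every $r\le m$. For $m=1$ and $g\in L_2$ this follows from \eqref{cob} alone.
\end{remark}

\subsection{The natural extension}
Let $(\zeta_j)_{j\in\mathbb Z}$ be the stationary ergodic sequence with marginal $\mu$ and $T\zeta_{j+1}=\zeta_j$. The fields $\mathcal G_j=\sigma(\zeta_j)$ increase, and $\E(\Phi(\zeta_{j+i})\mid\mathcal G_j)=V^{*i}\Phi(\zeta_j)$. For real $t\ge0$ set
\[
S_t\Phi=\int_0^t\Phi(\zeta_{\lceil u\rceil})\,du,\qquad
\V_tf=\int_{[0,t]^d}f(\zeta_{\lceil u_1\rceil},\dots,\zeta_{\lceil u_d\rceil})\,du .
\]
Then $\V_nf$ is the sum \eqref{sum} at $x=\zeta_n$. If $X$ is the space of pasts of a stationary process, $t$ is the usual time of that process.

Put $\Pi=I-VV^*$. The variables $\Pi\Psi(\zeta_j)$ are martingale differences, and
\begin{equation}\label{mart}
S_n(I-V^*)\Psi=S_n\Pi\Psi+V^*\Psi(\zeta_0)-V^*\Psi(\zeta_n).
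\end{equation}
We also use the operators
\[
A_N=\frac1N\sum_{i=1}^NV^{*i},\qquad G_N=\frac1N\sum_{i=1}^N\sum_{j=0}^{i-1}V^{*j},
\]
which satisfy $(I-V^*)G_N=I-A_N$. By the mean ergodic theorem and density of simple functions, $A_N\Phi\to\E\Phi$ in $L_p(\mu;E)$ for $p=1,2$.

\section{Growth rates for von Mises sums}
We first estimate integrals against $S_t\Phi$. The dyadic decomposition is that of \cite{Cu} and of the maximal inequalities cited there. Its use with an integrand resembles the stochastic sewing lemma \cite{Lek}.

Let $n=2^L$. For $0\le k\le L$ let $\mathcal D_k$ be the partition of $(0,n]$ into intervals of length $2^k$. For a continuous process $(H_t)_{0\le t\le n}$ in a Banach space put
\[
|||H|||=\Bigl|\sup_t\|H_t\|\Bigr|_2+\max_k\Bigl(\E\sum_{D\in\mathcal D_k}(\osc_DH)^2\Bigr)^{1/2},
\]
where $\osc_DH=\sup_{s,t\in D}\|H_t-H_s\|$.

\begin{lemma}\label{integral}
Let $\Phi$ take values in a Banach space $E$.

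{\rm(i)} If $J$ has martingale type $2$, then $\bigl|\sup_{t\le n}\|JS_t\Phi\|\bigr|_2\le C_J\sqrt n\,\|\Phi\|_{\MW}$.

{\rm(ii)} If $H$ takes values in a separable subspace of $E^*$ and $H_j$ is $\mathcal G_j$-measurable for integer $j$, then, with an absolute constant $C$,
\[
\E\sup_{t\le n}\Bigl|\int_0^tH_u\,dS_u\Phi\Bigr|\le C\sqrt n\,\|\Phi\|_{\MW}\,|||H||| .
\]
\end{lemma}

\begin{proof}
In case (i) put $H\equiv J$. Let $b_k$ be the $k$-th term of the series $\|\Phi\|_{\MW}$. For $D=(s,s+2^k]\in\mathcal D_k$ put $H_D=H_s$ and $\Xi_D=\E(S_{s+2^k}\Phi-S_s\Phi\mid\mathcal G_s)$. Then
\[
\E\sum_{D\in\mathcal D_k}\|\Xi_D\|^2\le nb_k^2 .
\]
Let $\Sigma_k(t)$ be the sum of $H_D\Xi_D$ over those $D\in\mathcal D_k$ which lie in $(0,t]$, and let $\Sigma_{L+1}=0$. Denote by $D'$ the right half of an interval $D$ with left endpoint $s$. Then
\[
\Sigma_k(t)-\Sigma_{k+1}(t)=\sum H_D\bigl(\Xi_{D'}-\E(\Xi_{D'}\mid\mathcal G_s)\bigr)+\sum(H_{D'}-H_D)\Xi_{D'}+\rho_k(t).
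\]
Both sums run over $D\in\mathcal D_{k+1}$ with $D\subset(0,t]$, and $\rho_k(t)$ is either zero or a single term $H_D\Xi_D$ with $D\in\mathcal D_k$.

The first sum is a martingale. In case (i), Doob's inequality and the type of $J$ bound its supremum in $L_2$ by $C_J\sqrt n\,b_k$. In case (ii) it is real valued. Davis's inequality $\E\max_j|M_j|\le C\,\E(\sum_j(M_j-M_{j-1})^2)^{1/2}$ (see \cite{Bu}) and the Cauchy--Schwarz inequality bound its supremum in $L_1$ by $C\sqrt n\,b_k|||H|||$.

The second sum vanishes in case (i). In case (ii) it is at most $\sum_D\osc_DH\,\|\Xi_{D'}\|$, which has mean at most $\sqrt n\,b_k|||H|||$. Finally,
\[
\sup_t\|\rho_k(t)\|\le\sup_t\|H_t\|\Bigl(\sum_{D\in\mathcal D_k}\|\Xi_D\|^2\Bigr)^{1/2},
\]
so $\rho_k$ obeys the same bounds as the first sum.

The difference $\int_0^tH\,dS\Phi-\Sigma_0(t)$ has the same structure. It consists of the martingale $\sum_{j\le t}H_{j-1}\Pi\Phi(\zeta_j)$, a term bounded by $\sum_j\osc_{(j-1,j]}H\,\|\Phi(\zeta_j)\|$, and a term bounded by $\sup_t\|H_t\|\max_j\|\Phi(\zeta_j)\|$. The same estimates apply with $b_0=|\Phi|_2$. Summation over $k$ finishes the proof.
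\end{proof}

Fix $B$ and $J_2,\dots,J_r$ as in \eqref{adm}, and let $J_l$ be the identity for $l>r$. Define the multilinear expression
\[
\Gamma_t(\Phi_1,\dots,\Phi_d)=d\int_0^tB(dS_u\Phi_1,J_2S_u\Phi_2,\dots,J_dS_u\Phi_d).
\]
If the kernel \eqref{adm} is symmetric, then $\Gamma_t=\V_tf$, as one sees by splitting $[0,t]^d$ according to the largest coordinate. Thus symmetry lets us always place the latest observation in the space $E_1$. Put $N_l=\|\Phi_l\|_{\MW}$ for $l\le r$ and $N_l=|\Phi_l|_1$ for $l>r$.

\begin{proposition}\label{bound}
There is $C$, depending only on $d$, $B$ and the $J_l$, such that for all $n\ge1$ and $\lambda\ge1$
\[
\P\Bigl(\sup_{t\le n}|\Gamma_t|>\lambda^dn^{d-r/2}N_1\cdots N_d\Bigr)\le C/\lambda .
\]
If $r=d=2$, then $\E\sup_{t\le n}|\Gamma_t|\le CnN_1N_2$.
\end{proposition}

\begin{proof}
We may assume that $n=2^L$ and that all $N_l=1$. Put $Z^l_t=n^{-1/2}J_lS_t\Phi_l$ for $2\le l\le r$ and $Z_t^l=n^{-1}S_t\Phi_l$ for $l>r$. For $l\le r$, Lemma \ref{integral}(i) and stationarity give $|||Z^l|||\le C$. For $l>r$ the total variation of $Z^l$ has mean at most $1$. So, outside an event of probability $C/\lambda$, all $Z^l$ stay in the ball of radius $\lambda$.

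Let $\kappa$ be the radial retraction onto this ball, which is $2$-Lipschitz, and put $H_t=B(\cdot,\kappa Z^2_t,\dots,\kappa Z^d_t)$. Then
\[
\|H_t\|\le C\lambda^{d-1},\qquad \osc_DH\le C\lambda^{d-2}\sum_l\min(\lambda,\osc_DZ^l).
\]
Using $\min(\lambda,s)^2\le\lambda s$ for the terms with $l>r$, we get $|||H|||\le C\lambda^{d-1}$. Outside the exceptional event, $n^{r/2-d}\Gamma_t=d\,n^{-1/2}\int_0^tH\,dS\Phi_1$. Now apply Lemma \ref{integral}(ii) and Markov's inequality. If $r=d=2$, apply the lemma directly to $H_t=B(\cdot,Z_t^2)$.
\end{proof}

\begin{proposition}\label{approx}
Let $f$ be symmetric, canonical and $r$-admissible. There are symmetric step kernels $g_N$ such that $f_N=(I-V^*)^{\otimes d}g_N$ satisfies
\[
\lim_{N\to\infty}\sup_n\P\Bigl(\sup_{t\le n}|\V_t(f-f_N)|>\delta n^{d-r/2}\Bigr)=0\qquad(\delta>0).
\]
If $r=d$, one can also arrange that $|g_N-G_N^{\otimes d}f|_2\to0$. If $r=d=2$, then $\sup_nn^{-1}\E|\V_n(f-f_N)|\to0$.
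\end{proposition}

\begin{proof}
Take all $\Phi_l$ centered. For $l>r$ we have $|A_N\Phi_l|_1\to0$. For $l\le r$, each term of the series $\|A_N\Phi_l\|_{\MW}$ tends to $0$ and is dominated by the corresponding term for $\Phi_l$. Hence $\|A_N\Phi_l\|_{\MW}\to0$.

Let $\E_N$ be the conditional expectation with respect to a finite partition of $X$. Choose the partition so fine that each $(I-\E_N)G_N\Phi_l$ has norm at most $1/N$, in $L_2$ for $l\le r$ and in $L_1$ for $l>r$. If $r=d$, then $f\in L_2(\mu^d)$, and we also require $|(I-\E_N^{\otimes d})G_N^{\otimes d}f|_2\le1/N$. Put $g_N=(\E_NG_N)^{\otimes d}f$.

The symmetric kernel $f_N$ is given by \eqref{adm} with $\Phi_l^N=(I-V^*)\E_NG_N\Phi_l$, and
\[
\Phi_l-\Phi_l^N=A_N\Phi_l+(I-V^*)(I-\E_N)G_N\Phi_l .
\]
By \eqref{cob} this tends to zero in the norm defining $N_l$. It remains to apply Proposition \ref{bound} to each term of
\[
\V_t(f-f_N)=\sum_l\Gamma_t(\Phi^N_1,\dots,\Phi^N_{l-1},\Phi_l-\Phi_l^N,\Phi_{l+1},\dots,\Phi_d).\qedhere
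\]
\end{proof}

\section{A limit theorem for kernels of arbitrary degree}
Let $W_t(u)$, $u\in L_2(\mu)$, be the centered Gaussian process with covariance $\min(s,t)\int uv\,d\mu$. Denote by $\mathcal I_m^t$ the $m$-fold Wiener integral with respect to $W_t$, and by $\mathcal I_0^t$ the identity on constants.

\begin{theorem}\label{general}
Let $f$ be a regular symmetric kernel of degree $d$, and let $1\le r\le d$. Assume that $R_mf=0$ for $m<r$ and that $R_mf$ is $r$-admissible for $r\le m\le d$. Then $(n^{r/2-d}\V_{nt}f)_{0\le t\le1}$ converges in distribution in $C[0,1]$ to $\binom drt^{d-r}\mathcal J_t$, where
\begin{equation}\label{limit}
\mathcal J_t=\sum_{0\le j\le r/2}\frac{r!}{2^jj!\,(r-2j)!}\,t^j\,\mathcal I^t_{r-2j}(h_j).
\end{equation}
The $h_j\in L_2(\mu^{r-2j})$ are symmetric, and $h_0=\lim_N(\Pi G_N)^{\otimes r}R_rf$ in $L_2(\mu^r)$. If $r=d=2$, then $n^{-1}\E\V_nf\to h_1$.
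\end{theorem}

\begin{proof}
The Hoeffding decomposition gives
\[
\V_tf=\sum_{m=r}^d\binom dmt^{d-m}\V_tR_mf .
\]
Apply Proposition \ref{approx} to $R_mf$. By polarization, $g_N$ is a finite sum $\sum_ic_iu_i^{\otimes m}$ with bounded $u_i$. Thus $\V_tf_N=\sum_ic_i(S_t(I-V^*)u_i)^m$. By \eqref{mart} and the invariance principle for stationary ergodic square integrable martingale differences \cite[Theorem 18.3]{Bi},
\[
n^{-m/2}\V_{nt}f_N\ \Longrightarrow\ \mathcal J^N_t:=\sum_ic_iW_t(\Pi u_i)^m
\]
in $C[0,1]$, jointly for finitely many $N$. For $m>r$ this and Proposition \ref{approx} show that $n^{r/2-m}\sup_{t\le n}|\V_tR_mf|\to0$ in probability. So these components do not contribute to the limit.

Let $m=r$. The joint convergence for two values of $N$ and Proposition \ref{approx} show that $(\mathcal J^N)$ is Cauchy in probability in $C[0,1]$. Call its limit $\mathcal J$. Since the approximation is uniform in $n$, we get $n^{-r/2}\V_{nt}R_rf\Rightarrow\mathcal J_t$.

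Expanding powers in Hermite polynomials shows that $\mathcal J^N$ has the form \eqref{limit}, with $h_j$ replaced by the $j$-fold trace of the finite rank kernel $\Pi^{\otimes r}g_N$. On a finite sum of Wiener chaoses, convergence in probability implies convergence in $L_2$ \cite[Chapter 6]{Ja}. Hence these traces converge in $L_2$, and their limits are the $h_j$. The formula for $h_0$ and the convergence of the means follow from the last two assertions of Proposition \ref{approx}, since $n^{-1}\E\V_nf_N\to\E\mathcal J_1^N$ when $r=d=2$.
\end{proof}

\begin{remark}\label{top}
If $R_rf=(I-V^*)^{\otimes r}g$ with $g\in L_2(\mu^r)$, then $h_0=\Pi^{\otimes r}g$, because $\Pi(I-A_N)\to\Pi$ strongly. For $r=2$ this is the martingale kernel $g^\emptyset$ of \cite{DG}.
\end{remark}

\section{The Central Limit Theorem in the non-degenerate case}
\begin{theorem}\label{clt}
Let $f$ be a regular symmetric kernel satisfying \eqref{onevar} for some positive $a\in L_1(\mu)$. Then $\sigma^2=\lim n^{-1}\E(S_nR_1f)^2$ exists, and $n^{1/2-d}\V_{nt}(f-R_0f)$ converges in distribution in $C[0,1]$ to $d\sigma t^{d-1}W_t$, where $W$ is a standard Brownian motion.
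\end{theorem}

\begin{proof}
We show that $f$ is $1$-admissible, which is clear for $d=1$. Let $d\ge2$. Enlarging $a$ preserves \eqref{onevar}. So we may assume that \eqref{cont} holds with the same $a$ and that the law of $\theta$ has full support. The essential supremum of $|\phi(\theta x_2,\dots,\theta x_d)|$ is then the norm of $\phi$ in $C(K^{d-1})$. Therefore \eqref{onevar} says that the function \eqref{section} satisfies $\|\Phi-\E\Phi\|_{\MW}<\infty$.

The operators $\phi\mapsto\phi\circ p_m-\phi$ have norm at most $2$ and tend to zero strongly. They act on the values of $\Phi$, so they commute with $V^*$. By dominated convergence, the partitions in Lemma \ref{regular} can be chosen to satisfy both \eqref{thin} and
\[
\sum_m2^{m(d-1)}\|\Delta_m(\Phi-\E\Phi)\|_{\MW}<\infty .
\]
The representation constructed there then has $\|\Phi_1-\E\Phi_1\|_{\MW}<\infty$.

Now apply Theorem \ref{general} with $r=1$. The limit is as stated with $\sigma=|h_0|_2$. By Lemma \ref{integral}(i), the approximation of $n^{-1/2}S_nR_1f$ in Proposition \ref{approx} holds in $L_2$, uniformly in $n$. This gives the formula for $\sigma^2$.
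\end{proof}

\section{The exact class of canonical kernels of degree $2$}
\subsection{The theorem}
\begin{theorem}\label{exact}
Let $g$ be a regular symmetric canonical kernel of degree $2$ on a standard probability space $(Y,\nu)$, and define $f_\xi$ as in Statement C. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] For every ergodic $T$ and every $\xi$ with law $\nu$, the sequence $n^{-1}\V_nf_\xi$ converges in distribution.
\item[(b)] For the one-sided shift on $[0,1]^{\mathbb N}$ with product Lebesgue measure and every $\xi$ with law $\nu$, this sequence is tight.
\item[(c)] Condition \eqref{rad} holds for some $C$, some positive $a\in L_2(\nu)$ and some set $Y_0$ of full measure.
\item[(d)] Almost everywhere $g(x,y)=\langle J\Phi(x),\Phi(y)\rangle$, where $E$ is a Banach space, $\Phi\in L_2(\nu;E)$, and $J:E\to E^*$ has martingale type $2$.
\end{enumerate}
In this case put $h=\Pi^{\otimes2}(g\circ(\xi\times\xi))$, and let $\lambda_m$ be the eigenvalues of $h$ on $L_2(\mu)$. The limit in {\rm(a)} is
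\[
\sum_m\lambda_m(\eta_m^2-1)+\int h(x,x)\,\mu(dx),
\]
with independent standard Gaussian $\eta_m$, and the means converge as well.
\end{theorem}

Trace class potentials satisfy (d) with a Hilbert space $E$. For them the integral equals $\sum\lambda_m$, and we recover \cite[Theorem 4]{DG}.

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(a)} and of the last assertion]
Put $\Psi=\Phi\circ\xi$. By \eqref{cob}, $f_\xi$ is $2$-admissible. Theorem \ref{general} and Remark \ref{top} give the limit $\mathcal I^1_2(h)+h_1$, where $\mathcal I^1_2(h)=\sum\lambda_m(\eta_m^2-1)$ and $h_1=\lim n^{-1}\E\V_nf_\xi$. By the mean ergodic theorem, $|S_n\Pi\Psi|_2=o(n)$. So \eqref{mart} gives
\[
\E\V_nf_\xi=\E\langle JS_n\Pi\Psi,S_n\Pi\Psi\rangle+o(n)=n\int h(x,x)\,\mu(dx)+o(n).\qedhere
\]
\end{proof}

Clearly (a) implies (b). The remaining implications need some preparation.

\subsection{Trees}
A \emph{tree} of length $q$ is a random signed measure $M=\sum_{i\le q}\e_i\alpha_i\delta_{x_i}$, where the real coefficient $\alpha_i$ and the point $x_i$ are functions of the \emph{node} $(\e_1,\dots,\e_{i-1})$. A tree can be continued by further trees which depend on its outcome; lengths are equalized by zero coefficients. For a function $k$ of two variables put
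\begin{gather*}
[M]=\sum\alpha_i^2,\qquad k(M,y)=\sum\e_i\alpha_ik(x_i,y),\\
\|M\|_k=\sup_y|k(M,y)|,\qquad \tau(k)=\sup\{\E\|M\|_k:\ \E[M]\le1\}.
\end{gather*}
The functional $\tau$ is subadditive and dominates $\sup|k|$. It does not increase when $k$ is multiplied by $u(x)v(y)$ with $|u|,|v|\le1$. If $k$ has at most $N$ distinct columns $k(\cdot,y)$, then $\tau(k)\le\sqrt N\sup|k|$.

The next lemma uses the good-$\lambda$ method \cite{Bu} and extremal functions as in Pisier's renorming theorem \cite{Pi}.

\begin{lemma}\label{trees}
{\rm(i)} If $\E\|M\|_k\le C\sqrt n$ for all $n$ and all trees of length $n$ with $\alpha_i\equiv1$, then $\tau(k)\le5C$.

{\rm(ii)} If $k$ is a finite matrix, the operator $z\mapsto k(z,\cdot)$ from $\ell_1$ to $\ell_\infty$ has martingale type $2$, with constant at most an absolute multiple of $\tau(k)$.

{\rm(iii)} Let $|k|\le\delta$, let sets $C_1,\dots,C_N$ cover the domain of $y$, and let $\tau(k(x,y)1_{C_j}(y))\le\gamma$ for each $j$. Then $\tau(k)\le\gamma+\sqrt N\delta$.
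\end{lemma}

\begin{proof}
(i) The case $n=1$ shows that $k$ is bounded. By approximation and scaling it suffices to treat a tree $M$ with non-zero integer coefficients. Replace its $i$-th step by unit steps at $x_i$, continued until their sum is $\pm\alpha_i$. This realizes $M$ as a unit step martingale $M'$ stopped at a time $\sigma$ with $\E\sigma=\E[M]$. Conditioning at time $2^j$ and optional sampling give
\[
\E\|M'_{\sigma\wedge2^{j+1}}-M'_{\sigma\wedge2^j}\|_k\le C2^{j/2}\,\P(\sigma>2^j).
\]
Summing over $j\ge0$ and adding the first step, we get $\E\|M\|_k\le5C\,\E\sqrt\sigma\le 5C(\E[M])^{1/2}$.

(ii) Let $\tau(k)=1$, and let $M^*$ be the largest value of $\|\cdot\|_k$ on the partial sums of a tree $M$. For $\lambda>0$ and $0<\delta<1$ we claim that
\[
\P(M^*>3\lambda,\ [M]\le\delta^2\lambda^2)\le\delta\,\P(M^*>\lambda).
\]
Consider the steps after the norm first exceeds $\lambda$. Stop them when it exceeds $3\lambda$, or just before $\sum\alpha_i^2$ would exceed $\delta^2\lambda^2$. Conditionally on the past, they form a tree with mean norm at most $\delta\lambda$. On the event on the left all jumps are at most $\lambda$, so this tree has norm greater than $\lambda$. Markov's inequality proves the claim. Integrating with $\delta=1/18$ yields $\E\|M\|_k^2\le c\,\E[M]$ with $c=18^3$.

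Put $U(z)=\sup_M\E(\|z+M\|_k^2-2c[M])$. This function is convex, and $\|z\|_k^2\le U(z)\le2\|z\|_k^2$. Prefixing one step to a pair of trees gives
\[
U(z+v)+U(z-v)\le2U(z)+4c\|v\|_{\ell_1}^2
\]
for $v=\alpha\delta_x$. By convexity this holds for all $v$. If $D$ is a centered random vector and $D'$ an independent copy, then by Jensen's inequality and symmetry
\[
\E U(z+D)\le\E U(z+D-D')\le U(z)+8c\,\E\|D\|_{\ell_1}^2 .
\]
Applying this conditionally to successive martingale differences proves (ii).

(iii) Let $\|z\|_j=\sup_{y\in C_j}|k(z,y)|$ and $U_j(z)=\sup_M\E(\|z+M\|_j-\frac\gamma2[M])$. Then $U_j\ge\|\cdot\|_j$, $U_j(0)\le\gamma/2$, and $U_j$ is $1$-Lipschitz for $\|\cdot\|_j$. As above,
\[
U_j(z+\alpha\delta_x)+U_j(z-\alpha\delta_x)\le2U_j(z)+\gamma\alpha^2 .
\]
Telescoping $U_j$ along the partial sums $M_i$ of a tree therefore gives
\[
\|M\|_j\le\frac\gamma2+\frac\gamma2[M]+\sum_i\e_i\beta_{ij}.
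\]
Here $\beta_{ij}=\frac12\bigl(U_j(M_{i-1}+\alpha_i\delta_{x_i})-U_j(M_{i-1}-\alpha_i\delta_{x_i})\bigr)$ is predictable and $|\beta_{ij}|\le\delta|\alpha_i|$. If $\E[M]\le1$, each of the $N$ sums has second moment at most $\delta^2$. So their maximum has mean at most $\sqrt N\delta$.
\end{proof}

We now show that finiteness of $\tau$ forces approximability by step kernels. This is the reason why tightness for all $\xi$ implies convergence. The argument is modelled on the dichotomy between continuity and unboundedness for Gaussian processes.

\begin{lemma}\label{step}
Let $K$ be a compact metric space with a finite Borel measure $\nu$, and let $k\in C(K^2)$ satisfy $\tau(k)<\infty$. For every $\gamma>0$ there are a Borel set $A$ with $\nu(K\setminus A)<\gamma$ and a step kernel $s$ with $\tau((k-s)(x,y)1_A(y))\le4\gamma$.
\end{lemma}

\begin{proof}
For non-empty $C\subset K$ let $\beta(C)$ be the supremum of $\E\sup_{y\in C}k(M,y)$ over trees with $\E[M]\le1$. Thus $0\le\beta(C)\le\tau(k)$. We claim that $C$ has a non-empty relatively open subset $O$ with $\beta(O)\le\gamma$.

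Suppose not. Take $\delta>0$ and a tree with $\E[M]\le1$ and $\E\sup_Ck(M,\cdot)>\beta(C)-\delta$. For each of its finitely many outcomes, the set
\[
O=\{y\in C:\ k(M,y)>\sup\nolimits_Ck(M,\cdot)-\delta\}
\]
is non-empty and relatively open. Continue with a tree $M'$ such that, conditionally on that outcome, $\E[M']\le1$ and $\E\sup_Ok(M',\cdot)>\gamma$. For $0\le\varphi\le\pi/2$ the combined tree $M\cos\varphi+M'\sin\varphi$ gives
\[
\beta(C)\ge(\beta(C)-2\delta)\cos\varphi+\gamma\sin\varphi .
\]
Hence $\beta(C)^2\ge\beta(C)^2+\gamma^2$, a contradiction.

Apply the claim to the support of the restriction of $\nu$ to a set of positive measure. It shows that this set has a subset of positive measure with $\beta\le\gamma$. By exhaustion there are disjoint Borel sets $C_1,\dots,C_N$ with $\beta(C_j)\le\gamma$ whose union $A$ satisfies $\nu(K\setminus A)<\gamma$.

Choose a finite valued measurable map $p:A\to A$ which sends each $C_j$ into itself and satisfies $|k(x,y)-k(x,py)|\le\gamma/\sqrt N$. Since $-M$ is a tree whenever $M$ is, the kernel $k(x,y)-k(x,py)$ has $\tau\le2\gamma$ on each $K\times C_j$. By Lemma \ref{trees}(iii) it has $\tau\le3\gamma$ on $K\times A$. Finally, $k(x,py)$ has finitely many columns, and we approximate each of them uniformly by a simple function.
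\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(d)}]
By Lemma \ref{trees}(i), the kernel $k=g/(a\otimes a)$ has $\tau(k)<\infty$ on $Y_0$. We may enlarge $a$ so that $a\ge1$. We may also shrink $Y_0$ so that $g$ has the form \eqref{cont} on $Y_0^2$, with some weight $a_0$ and map $\theta$.

On $\{a_0\le j\}$ the kernel $k$ depends continuously on the values of $(a_0/a,\theta)$ at its two arguments. The closure of the set of these values is compact, and by continuity $\tau$ stays finite on it. Lemma \ref{step} thus gives sets $A_j$ with $\nu(A_j)\to1$ and step kernels $s_j$ with $\tau((k-s_j)1_{A_j\times A_j})\to0$.

Pass to a subsequence with $\int_{Y\setminus A_j}a^2\,d\nu\le16^{-j}$, and replace $A_j$ by $\bigcap_{i\ge j}A_i$. Put $u_j=\sum_{i=1}^j2^{-i}1_{A_i}$ and $u=\lim u_j$. Since $u\ge2^{-j}$ on $A_j$, we have $a/u\in L_2(\nu)$. Moreover,
\[
\tau\bigl((u\otimes u)k-(u_j\otimes u_j)s_j\bigr)\le2^{1-j}\tau(k)+\tau\bigl((k-s_j)1_{A_j\times A_j}\bigr)\to0 .
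\]
Hence $(u\otimes u)k=\sum_jk_j$, where $k_j$ is a step kernel over a finite partition $\mathcal A_j$ and $\sum_j4^j\tau(k_j)<\infty$.

Let $E=\ell_1$, indexed by the pairs $(j,A)$ with $A\in\mathcal A_j$, and put $\Phi=(a/u)\,(2^{-j}1_A)_{j,A}$. Let $J$ be the block diagonal operator with blocks $4^jk_j$. It has martingale type $2$ by Lemma \ref{trees}(ii) and the triangle inequality, and $g(x,y)=\langle J\Phi(x),\Phi(y)\rangle$.
\end{proof}

\subsection{Necessity}
We embed trees in a stationary process, and then extract the weight $a$ by duality, in the spirit of the Nikishin--Maurey factorization theorems.

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}]
Write $g=B(\Phi_1,\Phi_2)$ and give $Y$ the separable pseudometric induced by $(\Phi_1,\Phi_2)$. After deleting a null set, every non-empty open set has positive measure. Then $g$ is continuous, and it is symmetric and canonical at every point. On $Z=Y^2$, with the measure $\nu^2$, define the continuous symmetric kernel
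\[
\tilde g((x,y),(x',y'))=g(x,x')-g(x,y')-g(y,x')+g(y,y').
\]
For the Bernoulli shift, $\zeta_i=(\omega_i,\omega_{i-1},\dots)$ with independent uniform $\omega_i$. We split $\omega_i$ into a symmetric sign $\e_i$ and countably many independent uniform variables.

\smallskip
\emph{Step 1: a consequence of tightness.} Let $(z_i,\chi_i)$ be a fixed measurable function of $\zeta_{i-1}$, where $z_i\in Z$ has law $\nu^2$ and $\chi_i$ belongs to a countable set of \emph{colours}. Put
\[
Q_n(c,c')=\frac1n\sum_{1\le i,j\le n}1_{\{\chi_i=c,\ \chi_j=c'\}}\,\e_i\e_j\,\tilde g(z_i,z_j).
\]
We claim that
\begin{equation}\label{tight}
\text{the sequence }\ \max_{c\ne c'}|Q_n(c,c')|\ \text{ is tight.}
\end{equation}

Fix a sign $\sigma_c$ for each colour. With $z_i=(x_i,y_i)$, let $\xi(\zeta_i)=x_i$ if $\sigma_{\chi_i}\e_i=1$, and $\xi(\zeta_i)=y_i$ otherwise. Then $\xi$ has law $\nu$, and
\[
\Pi(\Phi_l\circ\xi)(\zeta_i)=\tfrac12\sigma_{\chi_i}\e_i\bigl(\Phi_l(x_i)-\Phi_l(y_i)\bigr).
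\]
In \eqref{mart} for $\Psi=\Phi_l\circ\xi$, the martingale is $o(n)$ in $L_1$ and the other terms are bounded in $L_1$. So $4n^{-1}\V_nf_\xi$ differs from
\[
Q_n^\sigma=\sum_{c,c'}\sigma_c\sigma_{c'}Q_n(c,c')
\]
by a term tending to zero in probability. By (b), $(Q_n^\sigma)$ is tight for every $\sigma$. By dominated convergence it is also tight when the $\sigma_c$ are independent symmetric signs, independent of $\omega$.

For $c\ne c'$, the average of $\sigma_c\sigma_{c'}Q_n^\sigma$ over the four values of $(\sigma_c,\sigma_{c'})$ is $2Q_n(c,c')$. Thus, given $\omega$, we have $|Q_n^\sigma|\ge2\max_{c\ne c'}|Q_n(c,c')|$ with probability at least $1/4$. This proves \eqref{tight}.

\smallskip
\emph{Step 2: embedding trees.} An \emph{experiment} $e$ is a tree in $Z$ of some length $q+1$, with non-zero rational coefficients and with random points. The point at each node $v$ is drawn independently of everything else, with a bounded density $\rho_v$ with respect to $\nu^2$. The experiment \emph{succeeds} if
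\begin{equation}\label{success}
\Bigl|\alpha_{q+1}\sum_{i\le q}\e_i\alpha_i\,\tilde g(z_i,z_{q+1})\Bigr|>1 .
\end{equation}
Let $p(e)$ be the probability of success, and put $\rho_e=\E\sum_{i\le q+1}\alpha_i^2\rho_{(\e_1,\dots,\e_{i-1})}$. We claim that there is $C$ such that
\begin{equation}\label{cone}
\sum_et_e\,p(e)\le C\esssup\sum_et_e\rho_e
\end{equation}
for all finite families of experiments and all $t_e\ge0$.

Suppose not. Then for every $N\ge1$ there is a finite family $\mathcal E_N$ with $\sum t_ep(e)=1$ and $\sum t_e\rho_e\le4^{-N}/N$. Repeating experiments, we may assume that $t_e\le1$. Choose a positive multiple $L_N$ of $N$ such that $L_N\alpha$ is an integer for every coefficient $\alpha$ in $\mathcal E_N$, and put $n_N=L_N^2/N$. We construct a process which violates \eqref{tight}.

Give each time $i\in\mathbb Z$ a label, equal to $N$ with probability $2^{-N}$. For each $N$, also give it an \emph{$N$-mark} with probability $1/n_N$. All these choices are independent. At every $N$-mark an \emph{$N$-run} starts, and any unfinished earlier $N$-run is abandoned. An $N$-run uses only the times labelled $N$. It goes through $\mathcal E_N$ in a fixed order and performs each $e$ independently with probability $t_e$.

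A step of $e$ with coefficient $\alpha$ is performed as follows. Draw its point $z$. Put $z_i=z$ at successive times labelled $N$, until the sum of the signs $\e_i$ at these times is $\pm L_N\alpha$. This sum divided by $L_N\alpha$ is a symmetric sign, which serves as the sign of the step. The step uses $L_N^2\alpha^2$ times on average. The times used by the first $q$ steps of $e$ get the colour $(N,e,1)$, and those used by its last step get the colour $(N,e,2)$.

For $A\subset Z$, the mean number of times at which an uninterrupted $N$-run sets $z_i\in A$ is
\begin{equation}\label{occupation}
L_N^2\int_A\sum_et_e\rho_e\,d\nu^2\le4^{-N}n_N\,\nu^2(A).
\end{equation}
Runs start with intensity $1/n_N$, and interruptions only shorten them. Therefore
\[
\kappa(A):=\P(\text{time $0$ is used by a run and }z_0\in A)\le\sum_N4^{-N}\nu^2(A)=\nu^2(A)/3 .
\]
Give the unused times one further colour, and at these times draw $z_i$ independently from the law proportional to $\nu^2-\kappa$. Then $z_i$ has law $\nu^2$. We read the label, the marks and all draws needed at time $i$ from the uniform variables in $\omega_{i-1}$. Almost surely there is an $N$-mark in the past for every $N$. So $(z_i,\chi_i)$ is a fixed measurable function of $\zeta_{i-1}$, as Step 1 requires.

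Consider the event that there is exactly one $N$-mark in $[1,n_N]$, that there is none in $(n_N,2n_N]$, and that the run started at this mark, if uninterrupted, contains a successful experiment. Its probability is
\[
(1-1/n_N)^{2n_N-1}\Bigl(1-\prod_e(1-t_ep(e))\Bigr)\ge \exp(-2)\bigl(1-\exp(-1)\bigr)-o(1).
\]
By \eqref{occupation} with $A=Z$, an uninterrupted run lasts at most $2^{-N}n_N$ units of time on average. Hence, outside an event of probability $2^{1-N}$, our run ends by time $2n_N$ and no earlier $N$-run is unfinished at time $1$. In that case a successful experiment $e$ gives
\[
\bigl|Q_{2n_N}\bigl((N,e,1),(N,e,2)\bigr)\bigr|>\frac{L_N^2}{2n_N}=\frac N2 .
\]
This contradicts \eqref{tight} and proves \eqref{cone}.

\smallskip
\emph{Step 3: the weight.} We use the Mazur--Orlicz theorem \cite{MO}. It says that if $\psi$ is sublinear and $\sum t_ep(e)\le\psi(\sum t_e\rho_e)$ for all finite non-negative combinations, then some linear functional $\Lambda\le\psi$ satisfies $p(e)\le\Lambda(\rho_e)$ for all $e$. Take $\psi=C\esssup$ on $L_\infty(\nu^2)$. Then $\Lambda$ is positive and $\Lambda(1)\le C$.

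Fix a countable base of non-empty open sets $O\subset Z$. Let $c(O)$ be the infimum of $\Lambda(\rho)$ over bounded probability densities vanishing outside $O$, and put $w=\sup_Oc(O)1_O$. For disjoint sets $A_j\subset O_j$ we have $\sum c(O_j)\nu^2(A_j)\le\sum\Lambda(1_{A_j})\le C$. By monotone convergence, $\int w\,d\nu^2\le C$.

Take an ordinary tree of length $q+1$ with points in $\{w<\infty\}$. We claim that
\begin{equation}\label{weak}
\P\bigl(\text{\eqref{success} holds}\bigr)\le\E\sum_{i\le q+1}\alpha_i^2\,w(z_i).
\end{equation}
Since \eqref{success} is an open condition, we may assume that the coefficients are non-zero rationals. Let $\delta>0$. Replace the point $z$ at each node $v$ by a random point in a small basic neighbourhood of $z$, with a density satisfying $\Lambda(\rho_v)\le w(z)+\delta$. By continuity of $\tilde g$, every successful sign sequence remains successful. Now \eqref{weak} follows from $p(e)\le\Lambda(\rho_e)$ as $\delta\to0$.

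Put $b=\sqrt{1+w}$ and $k=\tilde g/(b\otimes b)$ on $\{w<\infty\}$. Let $M$ be a tree of length $q$. Dividing the coefficients by $b(z_i)$ in \eqref{weak}, we get
\[
\P\bigl(|\alpha_{q+1}k(M,z_{q+1})|>1\bigr)\le\E[M]+\E\alpha_{q+1}^2 .
\]
Where $\|M\|_k>2$, choose $\alpha_{q+1}=1/2$ and $z_{q+1}$ with $|k(M,z_{q+1})|>2$. Elsewhere let $\alpha_{q+1}=0$. This gives $\frac34\P(\|M\|_k>2)\le\E[M]$. By scaling, $\P(\|M\|_k>\lambda)\le\frac{16}3\lambda^{-2}\E[M]$, and integration gives $\tau(k)\le5$.

\smallskip
\emph{Step 4: return to $g$.} Choose $y_0$ such that $a=b(\cdot,y_0)\in L_2(\nu)$, and let $Y_0=\{a<\infty\}$. The kernel $g_0(x,x')=\tilde g((x,y_0),(x',y_0))$ satisfies $\tau(g_0/(a\otimes a))\le5$ on $Y_0$. In particular $|g_0|\le5\,a\otimes a$. Since $g$ is canonical, $\int g_0(x,x')\,\nu(dx')=g(y_0,y_0)-g(x,y_0)$. Hence $g(\cdot,y_0)/a$ is bounded. So $(g-g_0)/(a\otimes a)$ is a sum of three products of bounded functions of one variable. Therefore $\tau(g/(a\otimes a))<\infty$, which gives (c).
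\end{proof}

\section{Examples and applications}
\subsection{Doubling transformation}
Let $Tx=2x$ on $\mathbb R/\mathbb Z$ with Lebesgue measure. Let $f$ be a continuous symmetric kernel of any degree, with modulus of continuity $\omega$. The operator $V^{*i}$ averages over $2^i$ equally spaced points, so $|V_1^{*i}f-\int f\,dx_1|\le\omega(2^{-i})$. Theorem \ref{clt} therefore applies, with $a=1$, whenever
\[
\sum_{j\ge1}\omega(2^{-j})/\sqrt j<\infty .
\]
This condition does not depend on the degree. For comparison, when $f(x,y)=u(x-y)$ the hypotheses of \cite{DG} force the Fourier series of $u$ to converge absolutely, and this fails for some H\"older functions.

\subsection{The sharp modulus of continuity for potentials}
Let $Y=\{-1,1\}^{\mathbb N}$ with the uniform measure $\nu$. Denote by $\operatorname{var}_jg$ the largest oscillation of $g$ on a product of two cylinders of length $j$.

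\begin{corollary}\label{modulus}
Let $\omega_j\downarrow0$. The conditions of Theorem \ref{exact} hold for all symmetric canonical $g$ with $\operatorname{var}_jg=O(\omega_j)$ if and only if $\sum_j\omega_j/\sqrt j<\infty$.
\end{corollary}

\begin{proof}
The series converges if and only if $\sum_m2^{m/2}\omega_{2^m}$ does.

Assume convergence. Let $g^{(m)}$ be the average of $g$ over products of cylinders of length $2^m$. The kernel $g^{(m+1)}-g^{(m)}$ is $O(\omega_{2^m})$ and has at most $2^{2^{m+1}}$ distinct columns. By Azuma's inequality and a union bound, its contribution to \eqref{rad} with $a=1$ is $O(2^{m/2}\omega_{2^m}\sqrt n)$. Summation gives (c).

Assume divergence, and put $c_m=\omega_{2^{m+2}}-\omega_{2^{m+3}}$ for $m\ge0$. Then $\sum c_m<\infty$ and $\sum2^{m/2}c_m=\infty$. Let $C_j$, $2^m\le j<2^{m+1}$, be the $2^m$ sets obtained by fixing the first $m$ odd digits. Put
\[
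k(x,y)=\sum_{m\ge0}c_m\sum_{2^m\le j<2^{m+1}}1_{C_j}(x)\,x_{2j}\,y_{2j},\qquad g(x,y)=k(x,y)+k(y,x).
\]
This kernel is symmetric and canonical. Its $m$-th term is bounded by $2c_m$ and depends on the first $2^{m+2}$ digits, so $\operatorname{var}_jg\le4\omega_j$.

Suppose that (d) holds, with $\Phi$ centered. Take independent $x^1,\dots,x^n$ with law $\nu$. By the Cauchy--Schwarz inequality, $\E|\sum_ig(x^i,y)|\le C\sqrt n$ for every random point $y$ with law $\nu$, however it depends on the $x^i$.

Let $y_{2j}$ be the sign of $\sum_i1_{C_j}(x^i)x^i_{2j}$, with ties broken by independent fair coins. Choose the odd digits of $y$ uniformly and independently of everything else. Then $y$ has law $\nu$, and $\E|\sum_ik(y,x^i)|\le\sqrt n\sum c_m$. But the central limit theorem and Fatou's lemma give
\[
\liminf_nn^{-1/2}\,\E\sum_ik(x^i,y)\ge\sqrt{2/\pi}\,\sum_m2^{m/2}c_m=\infty,
\]
a contradiction.
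\end{proof}

\subsection{Schatten classes}
Take $\omega_j=j^{-1/2}$ in the last construction. The singular values of $k$ are $c_m2^{-m/2}=O(2^{-m})$, with multiplicity $2^m$. Thus $g$ is a continuous potential which lies in every $S_p$ with $p>1$, and for which tightness fails for some $\xi$.

In the other direction, consider
\[
g(x,y)=\sum_{m\ge1}m^{-2}x_my_m\prod_{i<m}\max(x_i,y_i).
\]
Here $\operatorname{var}_jg=O(1/j)$. By Corollary \ref{modulus}, the limit theorem holds for every ergodic $T$ and every $\xi$. The summands have orthogonal ranges, and the $m$-th has $2^{m-1}$ eigenvalues of modulus $m^{-2}2^{-(m-1)/2}$. Hence $g$ lies in no $S_p$ with $p<2$.

\begin{thebibliography}{99}
\bibitem{Bi} Billingsley P. \emph{Convergence of probability measures}. 2nd ed., Wiley, 1999.

\bibitem{BV} Borisov I. S., Volod'ko N. V. \emph{Orthogonal series and limit theorems for canonical $U$- and $V$-statistics of stationary connected observations}. Siberian Adv. Math. {\bf 18} (2008), 242--257.

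\bibitem{Bu} Burkholder D. L. \emph{Distribution function inequalities for martingales}. Ann. Probab. {\bf 1} (1973), 19--42.

\bibitem{Cu} Cuny C. \emph{Invariance principles under the Maxwell--Woodroofe condition in Banach spaces}. Ann. Probab. {\bf 45} (2017), 1578--1611.

\bibitem{DG} Denker M., Gordin M. \emph{Limit theorems for von Mises statistics of a measure preserving transformation}. Probab. Theory Related Fields {\bf 160} (2014), 1--45.

\bibitem{Gi} Giraudo D. \emph{Functional central limit theorems for $U$-statistics of beta-mixing data}. arXiv:2605.30999.

\bibitem{HW} Hsing T., Wu W. B. \emph{On weighted $U$-statistics for stationary processes}. Ann. Probab. {\bf 32} (2004), 1600--1631.

\bibitem{Ja} Janson S. \emph{Gaussian Hilbert spaces}. Cambridge Univ. Press, 1997.

\bibitem{Lek} L\^e K. \emph{A stochastic sewing lemma and applications}. Electron. J. Probab. {\bf 25} (2020).

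\bibitem{Le} Leucht A. \emph{Degenerate $U$- and $V$-statistics under weak dependence: asymptotic theory and bootstrap consistency}. Bernoulli {\bf 18} (2012), 552--585.

\bibitem{LN} Leucht A., Neumann M. H. \emph{Degenerate $U$- and $V$-statistics under ergodicity: asymptotics, bootstrap and applications in statistics}. Ann. Inst. Statist. Math. {\bf 65} (2013), 349--386.

\bibitem{MW} Maxwell M., Woodroofe M. \emph{Central limit theorems for additive functionals of Markov chains}. Ann. Probab. {\bf 28} (2000), 713--724.

\bibitem{MO} Mazur S., Orlicz W. \emph{Sur les espaces m\'etriques lin\'eaires (II)}. Studia Math. {\bf 13} (1953), 137--179.

\bibitem{PU} Peligrad M., Utev S. \emph{A new maximal inequality and invariance principle for stationary sequences}. Ann. Probab. {\bf 33} (2005), 798--815.

\bibitem{Pi} Pisier G. \emph{Martingales with values in uniformly convex spaces}. Israel J. Math. {\bf 20} (1975), 326--350.

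\bibitem{RS} Rakhlin A., Sridharan K. \emph{On equivalence of martingale tail bounds and deterministic regret inequalities}. arXiv:1510.03925.

\bibitem{RST} Rakhlin A., Sridharan K., Tewari A. \emph{Sequential complexities and uniform martingale laws of large numbers}. Probab. Theory Related Fields {\bf 161} (2015), 111--153.

\bibitem{VZP} Vershik A. M., Zatitskiy P. B., Petrov F. V. \emph{Virtual continuity of measurable functions and its applications}. Russian Math. Surveys {\bf 69} (2014), 1031--1063.
\end{thebibliography}
\end{document}
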